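\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Displacement bounds for finite group actions on spheres]{Sharp
displacement bounds for finite group actions on spheres, and the sign
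non-reversal property for periodic homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An action of a finite group $G$ on the unit sphere $S^n$ is effective if no
element other than the identity fixes every point. By a classical theorem of
Newman [\textit{Quart.\ J.\ Math.} 1931], such an action cannot move all
points by small amounts. We prescribe, for each $g \in G$, an angle between
$\pi/2$ and $\pi$, and determine exactly when $G$ has effective actions on
spheres in which every $g$ moves every point by at most its angle, up to an
arbitrarily small error. The answer is one linear inequality for each subgroup
of prime order. When these inequalities hold, the actions can be chosen to be
smoothly conjugate to linear ones.

As an application, we find the optimal dimension-free constant in Newman's
theorem on spheres for every finite group. It equals $\sqrt{2q/(q-1)}$, where
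$q$ is the least prime dividing $|G|$, and a single action comes arbitrarily
close to the optimum for all subgroups at once. For groups of prime order
$p \geq 5$, this constant is smaller than the one conjectured by
Montejano--Shchepin [\textit{Algebr.\ Geom.\ Topol.} 2001]. We also show that
every group of order prime to $6$ acts effectively on some Euclidean space by
homeomorphisms with the sign non-reversal property.
\end{abstract}

\maketitle

\section{Introduction and main results}

A homeomorphism is \textit{periodic} if one of its iterates is the identity.
More generally, an action of a finite group by homeomorphisms is
\textit{effective} if only the identity element acts trivially. A basic fact
about such actions on manifolds is that their orbits cannot all be small. This
fact is used throughout the theory of transformation groups, for instance in
the study of pointwise periodic maps and of the Hilbert--Smith problem
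\cite{Bredon,Montgomery,Pardon}.

The result goes back to Newman~\cite{Newman}, who showed in 1931 that for every
connected manifold with a metric there is a constant $\varepsilon_0 > 0$ such
that each effective action of a non-trivial finite group has an orbit of
diameter at least $\varepsilon_0$. Smith~\cite{Smith} gave a version in terms
of coverings in 1941, and Dress~\cite{Dress} simplified the proof in 1969. The
problem of finding the constant was taken up in 1975 by
Mann--Sicks~\cite{MS75}, for actions by isometries. That case was pursued by
Ku~\cite{Ku} and Hoffman~\cite{Hoffman}, while Hoffman--Mann~\cite{HM} gave
estimates for continuous actions in terms of convexity and curvature. In 2001,
Montejano--Shchepin studied the problem for the unit sphere
$S^n \subset \R^{n+1}$ with the Euclidean distance. For an odd prime $p$, let
$d_p := 2\cos(\pi/2p)$ be the diameter of a regular $p$-gon inscribed in the
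unit circle. Their results include the following.

\begin{theorem}[Montejano--Shchepin,~\cite{MS01}]\label{Tms}
Let $f$ be a homeomorphism of $S^n$ of odd prime period $p$.
\begin{enumerate}
\item Some orbit of $f$ has diameter at least $\sqrt{2(n+2)/(n+1)}$.
\item If $p = 3$ or $n = 1$, some orbit of $f$ has diameter at least $d_p$.
\end{enumerate}
\end{theorem}

They conjectured that the bound $d_p$, which is the exact value for rotations,
holds for all $n$ and $p$.

The purpose of this paper is to solve the quantitative Newman problem on
high-dimensional spheres for all finite groups, and in a finer form: instead of
one bound on the diameter of the orbits, we allow a separate bound for each
group element. We use the following terminology.

\begin{defn}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item Let $\PP$ denote the set of subgroups of $G$ of prime order.

\item A \textit{profile} on $G$ is a function
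$c : G \setminus \{1\} \to [0,1]$ with $c(g^{-1}) = c(g)$ for all $g$.

\item A profile $c$ is \textit{realizable} if for every $\varepsilon > 0$ there
is an effective action of $G$ by homeomorphisms on some $S^n$, $n \geq 1$, such
that
\[
\ip{x}{gx} \geq -c(g) - \varepsilon, \qquad \forall x \in S^n, \ g \neq 1.
\]

\item For a non-trivial finite group $\Lambda$, let $q(\Lambda)$ be the least
prime dividing $|\Lambda|$, and set
\[
\Delta(\Lambda) := \sqrt{\frac{2q(\Lambda)}{q(\Lambda) - 1}}.
\]
This is the edge length of a regular simplex with $q(\Lambda)$ vertices and
circumradius $1$.
\end{enumerate}
\end{defn}

Thus a profile asks that $g$ move no point by an angle much larger than
$\arccos(-c(g))$. Newman's degree argument gives one necessary inequality for
each subgroup of prime order. Our first main result says that there is no other
restriction.

\begin{utheorem}\label{TA}
Given a profile $c$ on a non-trivial finite group $G$, the following statements
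are equivalent.
\begin{enumerate}
\item The profile $c$ is realizable.

\item For every subgroup $H \in \PP$, we have
$\sum_{h \in H \setminus \{1\}} c(h) \geq 1$.

\item There is a faithful orthogonal representation $V$ of $G$ with the
following property. For every $\varepsilon > 0$ and all sufficiently large $n$,
let $G$ act linearly on $\R^{n+1} = V \oplus \R^{n+1-\dim V}$, trivially on the
second summand. Then there is a $C^\infty$ diffeomorphism $\Theta$ of $S^n$
with
\begin{equation}\label{Emain}
\ip{\Theta(\omega)}{\Theta(g\omega)} > -c(g) - \varepsilon, \qquad
\forall \omega \in S^n, \ g \neq 1.
\end{equation}
\end{enumerate}
\end{utheorem}

Assertion~(3) gives~(1) for the action $x \mapsto \Theta(g \Theta^{-1}(x))$.
The representation $V$ that we construct depends only on $G$.

\begin{rem}
Condition~(2) does not involve the elements of composite order, nor the way in
which the subgroups of prime order sit inside $G$. Even for a group of prime
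order it allows very uneven behaviour. For example, if $p$ is odd, there are
diffeomorphisms $f$ of period $p$ such that $f^{\pm 1}$ move points by at most
$2\pi/3 + \varepsilon$, and all other iterates move points by at most
$\pi/2 + \varepsilon$.
\end{rem}

Our next result applies Theorem~\ref{TA} to the diameters of orbits.

\begin{utheorem}\label{TB}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item In every effective action of $G$ on a sphere $S^n$, each non-trivial
subgroup $\Lambda \leq G$ has an orbit of diameter at least $\Delta(\Lambda)$.

\item For every $\varepsilon > 0$ and all sufficiently large $n$, there is a
smooth effective action of $G$ on $S^n$ such that, for every non-trivial
subgroup $\Lambda \leq G$, all $\Lambda$-orbits have diameter less than
$\Delta(\Lambda) + \varepsilon$. Moreover, in this action each element of
composite order moves every point by less than $\sqrt{2} + \varepsilon$.
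\end{enumerate}
\end{utheorem}

Part~(1) is the classical bound, and the content lies in part~(2). Since
$\sqrt{2p/(p-1)} \leq \sqrt{5/2} < \sqrt{3} < d_p$ for $p \geq 5$, we obtain:

\begin{cor}
For every prime $p \geq 5$, the Montejano--Shchepin conjecture fails in all
sufficiently large dimensions. The best constant in Newman's theorem for $S^n$,
taken over all non-trivial finite groups, tends to $\sqrt{2}$ as
$n \to \infty$.
\end{cor}

\begin{rem}
Theorem~\ref{TA} concerns bounds of at least a right angle. We do not treat
profiles with negative values, and we do not estimate the dimension needed in
assertion~(3).
\end{rem}

Our last result concerns signs in place of angles. A map $f : \R^d \to \R^d$
has the \textit{sign non-reversal property} if for every $x \neq 0$ there is a
coordinate $i$ with $x_i f(x)_i > 0$. The linear maps with this property are
the $P$-matrices, i.e., those with positive principal minors
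(Gale--Nikaido~\cite{GN}). Hershkowitz--Johnson~\cite{HJ} asked whether a
matrix whose powers are all $P$-matrices must have positive eigenvalues. If so,
no non-trivial finite group would consist of $P$-matrices. We show that the
corresponding statement for homogeneous homeomorphisms is false.

\begin{utheorem}\label{TC}
Every finite group of order prime to $6$ acts effectively on some $\R^d$ by
positively homogeneous, norm-preserving homeomorphisms, all of which have the
sign non-reversal property.
\end{utheorem}

This does not answer the question for matrices, but it shows that a positive
answer must use linearity beyond positive homogeneity.

\section{The proofs}

\subsection{The necessity of the inequalities}

We start with Newman's argument~\cite{Newman}; see also
\cite[Chapter~III]{Bredon} and~\cite{Dress,MS01}. We recall it in the form that
we need.

\begin{lemma}[Newman]\label{Lnewman}
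Suppose a group $H$ of prime order $p$ acts non-trivially by homeomorphisms on
$S^n$, $n \geq 1$. Then $\sum_{h \in H} \ip{x}{hx} \leq 0$ for some
$x \in S^n$.
\end{lemma}

\begin{proof}
Otherwise $\sigma(x) := \sum_{h} hx$ satisfies $\ip{x}{\sigma(x)} > 0$ for all
$x$. Then $\sigma/|\sigma|$ is homotopic to the identity, and it factors
through the quotient map $\pi : S^n \to S^n/H$. To reach a contradiction, we
show that $\pi^*$ vanishes on \v{C}ech cohomology of degree $n$ with
coefficients in $\F_p$.

Let $U \neq \emptyset$ be the complement of the fixed set. A proper closed
subset of $S^n$ has no cohomology in degree $n$, so
$H^n_c(U/H) \to H^n(S^n/H)$ is onto. As $U \to U/H$ is a covering of manifolds,
$H^n_c(U/H)$ is generated by classes supported in evenly covered open balls.
Such a class pulls back to $\sum_{h} h^* \alpha$ for some
$\alpha \in H^n(S^n) = \F_p$. Since $H$ acts trivially on this group, the sum
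is $p\alpha = 0$.
\end{proof}

\subsection{A trivialization, and a space of labels}

The main work is to prove $(2) \implies (3)$ in Theorem~\ref{TA}, and we first
describe the plan. The points $g\omega$ of an orbit have components $gu \in V$
and a common component in the trivial summand. We shear this common component
so that the points of the orbit receive different labels, and then shear it
again according to these labels. For two points of the orbit, the sheared
components either make an acceptable angle, or one of them is negligible. The
points for which all sheared components are negligible never fill a coset of a
subgroup of prime order. This allows us to rotate their $V$-components into
agreement. The difficulty is that the rotation must not depend on $u$, so that
the whole map stays invertible. The labels serve to recover the necessary
information without $u$.

Let $\mathcal{S}$ be the set of non-zero $s \in [0,1]^G$ whose support contains
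no coset $Hk$ with $H \in \PP$ and $k \in G$. The group $G$ acts on
$\mathcal{S}$ by $(g \cdot s)_k := s_{kg}$. This action is free: if $g$ has
prime order and fixes $s$, and $s_k > 0$, then $\supp s$ contains the coset
$k \langle g \rangle = (k \langle g \rangle k^{-1})k$. Let
$\mathbf{1}_1 \in \mathcal{S}$ be the indicator function of $\{1\}$.

We use two standard facts on complex vector bundles over a finite CW complex.
The Chern character is an isomorphism after tensoring with
$\mathbb{Q}$~\cite{AH}, and a stably trivial bundle whose rank is at least the
dimension of the base is trivial~\cite{Husemoller}.

\begin{lemma}\label{Ltau}
There is a faithful unitary representation $W$ of $G$ and a continuous map
$\tau : \mathcal{S} \to U(W)$ such that $\tau(\mathbf{1}_1) = \Id$ and
$\tau(g \cdot s) = \tau(s) g^{-1}$ for all $g$ and $s$.
\end{lemma}

\begin{proof}
It suffices to define $\tau$ on the finite complex
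$K := \{ s \in \mathcal{S} : \sum_k s_k = 1 \}$, and then to extend it to be
constant on rays. Let $W_0$ be the regular representation. The bundle
$K \times_G W_0$ over $K/G$ becomes trivial on the finite cover $K$, and the
rational cohomology of $K/G$ injects into that of $K$. Hence its reduced Chern
character vanishes, and its reduced $K$-theory class is torsion. So
$K \times_G W$ is trivial when $W$ is a suitable large multiple of $W_0$. A
unitary trivialization has the form $[s,v] \mapsto \tau(s) v$, where
$\tau(g \cdot s) g = \tau(s)$. Finally, multiply $\tau$ on the left by
$\tau(\mathbf{1}_1)^{-1}$.
\end{proof}

Let $V := \End(W)$, viewed as a real Euclidean space with inner product
$\operatorname{Re} \tr(a^* b)/\dim W$. The group $U(W) \supset G$ acts on $V$
orthogonally by left multiplication. Let $S$ be the unit sphere of $V$, which
contains $U(W)$. Fix $\beta > 0$ so small that
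\[
T := \{ u \in S : \operatorname{dist}(u, U(W)) \leq \beta \}
\]
consists of invertible operators. Then $T$ is compact and $U(W)$-invariant, and
$G$ acts freely on it. Also fix a smooth isotopy $(M_t)_{t \in [0,1]}$ of $S$,
with $M_0$ the identity, such that $|M_1(u) + \Id| < 1/2$ whenever
$|u - \Id| > \beta$. A gradient flow from $\Id$ to $-\Id$ provides one. Then
\begin{equation}\label{Emobius}
\ip{M_1(Ru)}{M_1(R'u')} > 0, \qquad \forall R, R' \in U(W), \ \
u, u' \in S \setminus T.
\end{equation}

From now on we fix $\delta \in (0,1)$, radii
$1/2 \leq r_0 < r_1 < r_2 < 1$, and an integer $N \geq 2$, with
\begin{equation}\label{Eradii}
2(r_0^{-2} - 1) \leq \delta, \qquad 1 - 1/N \geq r_2^2.
\end{equation}
Set $L := 4N + 2$. Let $\Phi : S \to E$ be the map listing all monomials of
degree at most $L$, scaled so that $|\Phi| \leq 1/10$. By polynomial
interpolation, the images of any $L$ distinct points are linearly independent.

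Consider the tensor algebra $\bigoplus_{i=0}^L E^{\otimes i}$, truncated above
degree $L$, with its Euclidean norm. Our space of labels is
$X := \bigoplus_{i=1}^L E^{\otimes i}$, and $B$ denotes its closed unit ball.
The group $1 + X$ acts freely on $X$ by the affine maps
\[
\gamma * w := \gamma(1 + w) - 1.
\]
Left multiplication by $\Phi(u)$ has norm at most $1/10$, and
$e^{1/5} - 1 < 1/4$. Hence if $\gamma = \exp(t'\Phi(u')) \exp(-t\Phi(u))$ with
$t, t' \in [0,1]$, then $w \mapsto \gamma * w$ is $2$-Lipschitz, and
\begin{equation}\label{Esmall}
|\gamma * w - w| \leq \tfrac14 \sqrt{1 + |w|^2}.
\end{equation}

\begin{defn}
For $u \in S$ and $g \in G$, put
$\nu(u,g) := \exp(\Phi(gu)) \exp(-\Phi(u))$.
\begin{enumerate}
\item If $u \in T$, we call $\nu(u,g)$ a \textit{move of type $g$}. Its inverse
is a move of type $g^{-1}$, and $1$ is a move of type $1$.

\item A \textit{chain} is a finite, possibly empty, sequence of moves
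$\mu_1, \dots, \mu_\ell$. If their types are $g_1, \dots, g_\ell$, then the
\textit{type} of the chain is $g_\ell \cdots g_1$. Started at $w \in X$, the
chain \textit{visits} the points $w_0 := w$ and $w_j := \mu_j * w_{j-1}$, and
it \textit{ends} at $w_\ell$.
\end{enumerate}
\end{defn}

The next lemma says that short closed walks carry no monodromy. Its first step
is Magnus's expansion of free groups in power series~\cite{Magnus}.

\begin{lemma}\label{Lcycle}
There exists $\eta > 0$ with the following property. Let $\ell \leq 2N$, let
$\mu_1, \dots, \mu_\ell$ be moves of types $g_1, \dots, g_\ell$, and let
$u \in S$, $g \in G$. If $x_0, \dots, x_\ell \in B$ satisfy
\[
|x_j - \mu_j * x_{j-1}| \leq 4\eta \quad (1 \leq j \leq \ell), \qquad
x_0 = \nu(u,g) * x_\ell,
\]
then $g_\ell \cdots g_1 \in \{1, g^{-1}\}$.
\end{lemma}

\begin{proof}
The sets $B$, $S$, $T$ are compact, and there are finitely many choices of
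$\ell$ and of the group elements. So it suffices to prove the assertion with
$\eta = 0$. In that case $\nu(u,g) \mu_\ell \cdots \mu_1$ fixes $x_0$, and so
equals $1$.

This product is the image of a word of length at most $L$ in the free group on
the set $S$, under the homomorphism $a \mapsto \exp \Phi(a)$. We claim that the
word is trivial. If not, write it as $a_1^{n_1} \cdots a_r^{n_r}$, with
$1 \leq r \leq L$, all $n_i \neq 0$, and $a_i \neq a_{i+1}$. Extend the
distinct vectors among the $\Phi(a_i)$ to a basis of $E$. The coefficient of
$\Phi(a_1) \otimes \cdots \otimes \Phi(a_r)$ in the image of the word is then
$n_1 \cdots n_r \neq 0$, which is a contradiction.

As $G$ acts freely on $T$, there is a function $\theta : S \to G$, not
necessarily continuous, with $\theta(ka) = k\theta(a)$ for $a \in T$ and
$\theta = 1$ off $T$. Extend it to a homomorphism on the free group. It sends
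the word $(ka)a^{-1}$ to $k$ if $a \in T$, and to $1$ otherwise. Applying it to
our trivial word gives the result.
\end{proof}

Fix such an $\eta$. Choose a Euclidean coordinate space $Y$ and a smooth,
compactly supported map $P : X \to Y$ with the following properties: each
coordinate $P_i$ is non-negative and has support of diameter less than $\eta$;
$|P| \leq 1$ everywhere; and $|P| = 1$ on $B$. Such a map is obtained by
normalizing a finite family of bump functions. For $y \in Y$, define
\[
A(y) := \{ w \in B : |y - P(w)| < r_2 \}.
\]
A chain started at $w$ is \textit{$y$-admissible} if all points that it visits
lie in $A(y)$. Admissible chains can be arbitrarily long, but their types are
still controlled by their endpoints.

\begin{lemma}\label{Ltypes}
Let $y \in Y$, $u \in S$, $g \in G$, $w \in X$, and $w' := \nu(u,g) * w$.
Suppose a $y$-admissible chain of type $k$ started at $w$, and a $y$-admissible
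chain of type $k'$ started at $w'$, end at points less than $\eta$ apart. Then
$k = k'$ or $k = k'g$.
\end{lemma}

\begin{proof}
First note that $A(y)$ does not contain $N$ points at mutual distances at least
$\eta$. Indeed, their images under $P$ would be orthonormal. The mean squared
distance from $y$ to $N$ orthonormal vectors is at least $1 - 1/N$, and this is
at least $r_2^2$ by~\eqref{Eradii}.

Call a pair $(x,h)$ \textit{reachable} if some $y$-admissible chain of type $h$
started at $w$ ends at $x$. We build a list of reachable pairs $(x_i,h_i)$,
beginning with $(w,1)$, in which the $x_i$ are at mutual distances at least
$\eta$. Each later entry $(x_t,h_t)$ will have a parent $(x_i,h_i)$ earlier in
the list, such that
\[
|x_t - \mu * x_i| \leq 2\eta \qquad \text{for some move $\mu$ of type }
h_t h_i^{-1}.
\]
Then also $|x_i - \mu^{-1} * x_t| \leq 4\eta$. The list has at most $N-1$
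entries and forms a tree. So one can walk from any $x_j$ to any $x_i$ by at
most $N-2$ moves, with error at most $4\eta$ at each step, and with total type
$h_i h_j^{-1}$.

Say that $(x,h)$ is \textit{covered} by the $i$th entry if $|x - x_i| < \eta$
and $h = h_i$. Suppose some reachable pair is not covered. Follow a chain to
it, and let $(x,h)$ be the first uncovered pair along the way. The preceding
pair is covered by some entry $i$, so $|x - \mu * x_i| \leq 2\eta$ for a move
$\mu$ of type $h h_i^{-1}$. If $|x - x_j| < \eta$ for some $j$, then
$|x_j - \mu * x_i| \leq 3\eta$. The walk from $x_j$ to $x_i$, followed by
$\mu$, is then closed and has type $h h_j^{-1}$. Lemma~\ref{Lcycle} with $g=1$
gives $h = h_j$, so $(x,h)$ is covered after all. Hence $x$ is at distance at
least $\eta$ from all $x_j$, and we add $(x,h)$ to the list. This process
stops, and at that point every reachable pair is covered.

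Construct such a list $(x'_j,h'_j)$ for $w'$ as well. By hypothesis there are
entries with $h_i = k$, $h'_j = k'$ and $|x_i - x'_j| \leq 3\eta$. Walk from
$w'$ to $x'_j$, pass to $x_i$ by the trivial move, and walk from $x_i$ to $w$.
This uses fewer than $2N$ moves and has total type $k^{-1}k'$. By
Lemma~\ref{Lcycle}, $k^{-1}k' \in \{1, g^{-1}\}$.
\end{proof}

\subsection{The shears and the rotation}

Now let $c$ be a profile satisfying Theorem~\ref{TA}(2). For $H \in \PP$ and
$h \in H \setminus \{1\}$, put
\[
c_H(h) := c(h) \Big/ \sum_{h' \in H \setminus \{1\}} c(h').
\]
Then $c_H(h) = c_H(h^{-1}) \leq c(h)$, and the values of $c_H$ sum to $1$.

Fix a continuous function $\psi : [0,\infty) \to [0,1]$ that equals $1$ on
$[0,r_1]$ and vanishes on $[r_2,\infty)$. Let
$\varphi(w,y) := \psi(|w|)\, \psi(|y - P(w)|)$. For $k \in G$, define
$F_k(w,y) \in Y$ coordinatewise by
\[
F_k(w,y)_i := \sup \Big( P_i(w_\ell) \min_{0 \leq j \leq \ell}
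\varphi(w_j,y) \Big).
\]
The supremum is over all chains of type $k$, and $w_0, \dots, w_\ell$ are the
points visited when the chain is started at $w$.

\begin{lemma}\label{Lframe}
The maps $F_k$ are continuous, and they vanish where $\varphi = 0$. Let
$w' = \nu(u,g) * w$, with $u \in S$ and $g \in G$.
\begin{enumerate}
\item The vectors $F_k(w,y)$ and $F_{k'}(w',y)$ are orthogonal unless
$k \in \{k', k'g\}$. In particular, the vectors $F_k(w,y)$, $k \in G$, are
pairwise orthogonal.

\item If $\varphi(w,y) = 1$, then $|F_1(w,y)| \geq 1$.

\item If $u \in T$ and $\varphi(w,y) = \varphi(w',y) = 1$, then
$F_k(w',y) = F_{kg}(w,y)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a chain gives a non-zero contribution at some point $(w,y)$, then all
products $\mu_j \cdots \mu_1$ lie in the compact set $(1+B)(1+B)^{-1}$. They
therefore act by uniformly Lipschitz maps. Since $\varphi$ and $P_i$ are
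uniformly continuous, $F_k(\cdot,\cdot)_i$ is the supremum of a bounded
equicontinuous family, and so it is continuous. It vanishes where $\varphi$
does, because $w_0 = w$.

If $F_k(w,y)_i$ and $F_{k'}(w',y)_i$ are both positive, then two $y$-admissible
chains end in the support of $P_i$. So (1) follows from Lemma~\ref{Ltypes}; for
its second sentence take $g = 1$. For (2), use the empty chain. For (3), put
the move $\nu(u,g)$ in front of a chain of type $k$ started at $w'$. This gives
a chain of type $kg$ started at $w$, with the same endpoint and the same
minimum of $\varphi$. The inverse move gives the reverse inequality.
\end{proof}

Define
\[
f_k := \frac{F_k}{\max\{ |F_k|, 1/2 \}}, \qquad
m_k := \min \{ 1, \max\{ 2|F_k| - 1, 0 \} \}.
\]
Thus $f_k$ has non-negative coordinates and $|f_k| \leq 1$, with equality if
$m_k > 0$. Also, $m_k = 1$ if $|F_k| \geq 1$.

For each $H \in \PP$, let $Z_H$ be any Euclidean space containing
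$\bigwedge^2 Y$, where
$\ip{a \wedge b}{a' \wedge b'} = \ip{a}{a'}\ip{b}{b'} - \ip{a}{b'}\ip{b}{a'}$.
Define
\[
e^H_k(w,y) := \sum_{h \in H \setminus \{1\}} \sqrt{c_H(h)} \;
f_k(w,y) \wedge f_{hk}(w,y) \ \in Z_H.
\]

\begin{lemma}\label{Ledge}
Let $H \in \PP$ and $k \in G$.
\begin{enumerate}
\item We have $|e^H_k| \leq 1$, with equality if $m_{k'} > 0$ for all
$k' \in Hk$.

\item We have $\sum_{k' \in Hk} e^H_{k'} = 0$.

\item If $w' = \nu(u,g) * w$ with $u \in S$ and $g \neq 1$, then
$\ip{e^H_1(w,y)}{e^H_1(w',y)} \geq -c(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lframe}(1), $|e^H_k|^2 = \sum_h c_H(h) |f_k|^2 |f_{hk}|^2$, which
gives (1). In (2), the terms indexed by $(k',h)$ and by $(hk',h^{-1})$ cancel.

For (3), write $f$ and $f'$ for the values at $(w,y)$ and $(w',y)$. For
$h, h' \in H \setminus \{1\}$,
\[
\ip{f_1 \wedge f_h}{f'_1 \wedge f'_{h'}} =
\ip{f_1}{f'_1} \ip{f_h}{f'_{h'}} - \ip{f_1}{f'_{h'}} \ip{f_h}{f'_1},
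\]
and the four inner products on the right lie in $[0,1]$. By
Lemma~\ref{Lframe}(1), the last product vanishes unless $h = g$ and
$h' = g^{-1}$. So the inner product in (3) is non-negative if $g \notin H$, and
is at least $-c_H(g) \geq -c(g)$ if $g \in H$.
\end{proof}

Let $Z := \bigoplus_{H \in \PP} Z_H$ and $\Xi := X \oplus Y \oplus Z$. We call
$X$, $Y$ and the $Z_H$ the \textit{blocks} of $\Xi$. Write
$e := (e^H_1)_{H \in \PP} : X \oplus Y \to Z$.

\begin{lemma}\label{Lrho}
There is a continuous map $\rho : \Xi \to U(W)$, equal to $\Id$ outside a
compact set, with the following property. Let $u \in T$, $g \in G$ and
$w' = \nu(u,g) * w$. Suppose that all blocks of the two vectors
\[
(w,\ y - P(w),\ z - e(w,y)), \qquad (w',\ y - P(w'),\ z - e(w',y))
\]
have norm at most $r_1$. Then $\rho(w',y,z)\, g = \rho(w,y,z)$.
\end{lemma}

\begin{proof}
Define $s(w,y,z) \in [0,1]^G$ by
\[
s_k(w,y,z) := m_k(w,y) \prod_{H \in \PP} \psi(|z_H - e^H_k(w,y)|).
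\]
Suppose its support contained a coset $Hk$. By Lemma~\ref{Ledge}, the vectors
$e^H_{k'}$ with $k' \in Hk$ would be unit vectors with sum zero. Their mean
squared distance to $z_H$ would be $1 + |z_H|^2$, whereas each distance is less
than $r_2 < 1$. So $s \in \mathcal{S} \cup \{0\}$.

Put $\tilde{s}_1 := 1$ and $\tilde{s}_k := s_1 s_k$ for $k \neq 1$. If
$s_1 > 0$ then $\tilde{s}$ has the same support as $s$, and if $s_1 = 0$ then
$\tilde{s} = \mathbf{1}_1$. Hence $\tilde{s} \in \mathcal{S}$, and we set
$\rho := \tau(\tilde{s})$. This map is continuous. It equals $\Id$ where
$s_1 = 0$, and in particular outside a compact set.

Under the stated hypotheses, $\varphi(w,y) = \varphi(w',y) = 1$. By
Lemma~\ref{Lframe}(2), $s_1 = 1$ at both $(w,y,z)$ and $(w',y,z)$, so
$\tilde{s} = s$ at both points. By Lemma~\ref{Lframe}(3),
$s(w',y,z) = g \cdot s(w,y,z)$. Now apply Lemma~\ref{Ltau}.
\end{proof}

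\subsection{The characterization of realizable profiles}

One more preliminary result is needed, to shrink the short blocks of a vector
and to stretch the long ones. For $R > 0$, let $Q_R \subset \Xi$ be the set of
vectors all of whose blocks have norm at most $R$.

\begin{lemma}\label{Lradial}
There is a compactly supported diffeomorphism $\zeta \mapsto \zeta^*$ of $\Xi$
that multiplies each block $\zeta_j$ of $\zeta$ by a positive scalar, and has
the following properties, where $D := \sqrt{1 + |\zeta^*|^2}$.
\begin{enumerate}
\item If $|\zeta_j| \geq r_1$ for some block $j$, then $1/D \leq \delta$.
\item If $|\zeta_j| \leq r_0$, then $|\zeta^*_j|/D \leq \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a smooth function equal to $-1$ on $[0,r_0]$ and to $1$ on
$[r_1,\infty)$. Let $\chi_2 : \Xi \to [0,1]$ be smooth, compactly supported,
and equal to $1$ on $Q_{1/\delta}$. Take the flow, for time
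$\log(1/(\delta r_1))$, of the vector field whose $j$th block is
$\chi_2(\zeta)\, a(|\zeta_j|)\, \zeta_j$.

Along this flow, a block of norm at least $r_1$ never shrinks, and a block of
norm at most $r_0$ never grows. If the trajectory is ever outside
$Q_{1/\delta}$, then $D \geq 1/\delta$, and both assertions follow. Otherwise
$\chi_2 = 1$ throughout. The blocks of norm at least $r_1$ are then divided by
$\delta r_1$, and those of norm at most $r_0$ are multiplied by $\delta r_1$.
Again both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
We have already noted that $(3) \implies (1)$. If (1) holds and $H \in \PP$,
then Lemma~\ref{Lnewman} gives
$0 \geq 1 - \sum_{h \in H \setminus \{1\}} (c(h) + \varepsilon)$ for all
$\varepsilon > 0$. So $(1) \implies (2)$.

Now assume (2), and let $0 < \varepsilon < 1$. Carry out the constructions
above with $\delta := \varepsilon/(|\PP| + 5)$. We work on the unit sphere of
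$V \oplus \Xi$, with $G$ acting trivially on $\Xi$. Since the spaces $Z_H$ may
be enlarged at will, this covers all sufficiently large dimensions. Identify
$S \times \Xi$ with an open subset of this sphere via
\[
(u,\xi) \mapsto (u,\xi)/\sqrt{1 + |\xi|^2}.
\]
Then $g$ acts by $(u,\xi) \mapsto (gu,\xi)$, and it fixes the complement of
$S \times \Xi$ pointwise. Compactly supported homeomorphisms (diffeomorphisms)
of $S \times \Xi$ extend by the identity to homeomorphisms (diffeomorphisms) of
the sphere.

Choose smooth, compactly supported functions $\chi, \chi_1 : \Xi \to [0,1]$
such that $\chi = 1$ on $Q_2$, $\chi = 0$ outside $Q_3$, and $\chi_1 = 1$ on
$Q_6$. Let $\Theta := \Theta_5 \circ \cdots \circ \Theta_1$, where the factors
are the following compactly supported homeomorphisms. Each of them changes only
the indicated variables.
\begin{itemize}
\item $\Theta_1$ changes $x \in X$ by the time-one flow of
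$\dot{x} = \chi_1(x,y,z)\, \Phi(u)(1 + x)$.

\item $\Theta_2$ replaces $u$ by $M_{\chi(\xi)}(\rho(\xi) u)$.

\item $\Theta_3$ changes $z \in Z$ by the time-one flow of
$\dot{z} = -\chi(x,y,z)\, e(x,y)$.

\item $\Theta_4$ changes $y \in Y$ by the time-one flow of
$\dot{y} = -\chi(x,y,z)\, P(x)$.

\item $\Theta_5$ replaces $\xi$ by $\xi^*$, as in Lemma~\ref{Lradial}.
\end{itemize}

We verify~\eqref{Emain}. This is trivial outside $S \times \Xi$, so let
$\omega = (u,x,y,z)$ and $g \neq 1$. The first four factors send $\omega$ to
$(v,\zeta)$, where
\begin{gather*}
w := \exp(t_1 \Phi(u)) * x, \qquad
v := M_{\chi(w,y,z)}(\rho(w,y,z) u), \\
\zeta := (w,\ y - t_4 P(w),\ z - t_3 e(w,y)).
\end{gather*}
Here $t_1, t_3, t_4 \in [0,1]$ are the integrals of the cutoff functions along
the three trajectories. We use primes for the corresponding data of
$g\omega = (gu,x,y,z)$.\smallskip

\noindent\textit{Claim 1. If a block $j$ has
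$|\zeta_j|, |\zeta'_j| \geq r_0$, then the cosine of the angle between
$\zeta_j$ and $\zeta'_j$ is at least $-c(g) - \delta$.}\smallskip

For the block $X$, we have $|w| \geq 1/2$, so $|w' - w| < |w|$
by~\eqref{Esmall}. Thus the cosine is positive.

For each other block, $\zeta_j$ and $\zeta'_j$ arise from the same vector by
subtracting two vectors $b, b'$ of norm at most $1$. We check that
$\ip{b}{b'} \geq -c(g)$. For $Y$ this holds because $P$ has non-negative
coordinates. For $Z_H$ it is clear if $t_3 = 0$. If $t_3 > 0$, then
$(w,y,z) \in Q_3$. By~\eqref{Esmall} we get $|x| \leq 4$, and the trajectories
of both $\omega$ and $g\omega$ under $\Theta_1$ stay in $Q_6$. Hence
$t_1 = t'_1 = 1$ and $w' = \nu(u,g) * w$, so Lemma~\ref{Ledge}(3) applies.

It follows that $|\zeta_j - \zeta'_j|^2 \leq 2 + 2c(g)$. By~\eqref{Eradii}, the
cosine is
\[
\frac{|\zeta_j|^2 + |\zeta'_j|^2 - |\zeta_j - \zeta'_j|^2}
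{2 |\zeta_j| |\zeta'_j|} \geq 1 - \frac{1 + c(g)}{r_0^2} \geq -c(g) - \delta.
\]

\noindent\textit{Claim 2. If $\zeta, \zeta' \in Q_{r_1}$, then
$\ip{v}{v'} > 0$.}\smallskip

Trace the flows backwards from $\zeta$ and $\zeta'$, using $|P| \leq 1$,
$|e^H_1| \leq 1$ and~\eqref{Esmall}. All trajectories stay in $Q_2$, so all
cutoff functions equal $1$ along them. Thus all $t_i$ and $t'_i$ equal $1$, and
\[
w' = \nu(u,g) * w, \qquad v = M_1(\rho(w,y,z) u), \qquad
v' = M_1(\rho(w',y,z) gu).
\]
If $u \in T$, then $v = v'$ by Lemma~\ref{Lrho}. If $u \notin T$, then
$gu \notin T$, and the claim follows from~\eqref{Emobius}.\smallskip

We now combine the two claims. As a point of the sphere,
$\Theta(\omega) = (v,\zeta^*)/D$. Put $\alpha_0 := 1/D$ and
$\alpha_j := |\zeta^*_j|/D$, so that $\alpha_0^2 + \sum_j \alpha_j^2 = 1$.
Then
\[
\ip{\Theta(\omega)}{\Theta(g\omega)} = \alpha_0 \alpha'_0 \ip{v}{v'} +
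\sum_j \frac{\ip{\zeta^*_j}{(\zeta')^*_j}}{D D'}.
\]
The first term is at least $-\delta$. Indeed, either Claim~2 applies, or one of
$\alpha_0, \alpha'_0$ is at most $\delta$ by Lemma~\ref{Lradial}(1). Likewise,
by Claim~1 and Lemma~\ref{Lradial}(2), the $j$th term of the sum is at least
$-(c(g) + \delta) \alpha_j \alpha'_j$ or at least $-\delta$. There are
$|\PP| + 2$ blocks, and $\sum_j \alpha_j \alpha'_j \leq 1$. Hence
\[
\ip{\Theta(\omega)}{\Theta(g\omega)} \geq -c(g) - (|\PP| + 4)\delta =
-c(g) - \varepsilon + \delta.
\]

It remains to make $\Theta$ smooth. The only ingredients that need not be
smooth are $\rho$ and $e$. Approximate them uniformly by smooth maps, keeping
$\rho$ unitary and equal to $\Id$ outside a compact set. Then all five factors
become diffeomorphisms, and their composite is uniformly as close to $\Theta$
as we wish. Since the last inequality has a margin of $\delta$, the resulting
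diffeomorphism satisfies~\eqref{Emain}.
\end{proof}

\subsection{Diameters of orbits, and sign non-reversal}

Both remaining results follow from Theorem~\ref{TA} and its first lemma.

\begin{proof}[Proof of Theorem~\ref{TB}]
For (1), apply Lemma~\ref{Lnewman} to a subgroup of $\Lambda$ of order
$q = q(\Lambda)$. This gives $x$ and $h$ with $\ip{x}{hx} \leq -1/(q-1)$, that
is, $|x - hx| \geq \Delta(\Lambda)$.

For (2), let $c(g) := 1/(p-1)$ if $g$ has prime order $p$, and $c(g) := 0$ if
$g$ has composite order. This profile satisfies Theorem~\ref{TA}(2) with
equality. So for every $\varepsilon' > 0$ and all large $n$, there is a smooth
effective action on $S^n$ with
\[
|x - gx|^2 < 2 + 2c(g) + 2\varepsilon', \qquad \forall x \in S^n, \ g \neq 1.
\]
Any two distinct points of a $\Lambda$-orbit have the form $x, gx$ with
$g \in \Lambda \setminus \{1\}$, and then $c(g) \leq 1/(q(\Lambda) - 1)$.
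Taking $\varepsilon'$ small gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
We may assume that $G$ is non-trivial. As $q(G) \geq 5$, the constant profile
$1/4$ is realizable. So $G$ acts effectively on some $S^n$ with
$\ip{x}{gx} \geq -1/3$ for all $x$ and $g$. Extend this action to $\R^{n+1}$ by
positive homogeneity. For $x \neq 0$, the vectors $a := x + gx$ and
$b := x - gx$ then satisfy
\begin{equation}\label{Eab}
a \neq 0, \qquad \ip{a}{b} = 0, \qquad |b| \leq \sqrt{2}\, |a|.
\end{equation}

Next, there is a linear isometric embedding $J : \R^{n+1} \to \R^d$, for some
$d$, such that
\begin{equation}\label{Eframe}
\sum_{i=1}^d |(Ja)_i|\, |(Jb)_i| \leq \tfrac23 |a|\, |b| \qquad
\text{whenever } \ip{a}{b} = 0.
\end{equation}
To see this, let $J_0$ have as its rows $d$ independent standard Gaussian
vectors, divided by $\sqrt{d}$. By the law of large numbers, as $d \to \infty$
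we have $J_0^T J_0 \to \Id$, and
$\sum_i |(J_0 a)_i| |(J_0 b)_i| \to 2/\pi$ uniformly over orthonormal pairs
$a,b$. Since $2/\pi < 2/3$, we can take $J := J_0 (J_0^T J_0)^{-1/2}$ for large
$d$.

Write each vector in $\R^d$ as $Jx + y$, with $y$ orthogonal to the range of
$J$, and let $g$ send it to $J(gx) + y$. This is an effective action by
positively homogeneous, norm-preserving homeomorphisms. Suppose that
$Jx + y \neq 0$ and
\[
(Jx + y)_i \, (J(gx) + y)_i \leq 0 \qquad \forall i.
\]
Then $x \neq 0$, and $|(Ja + 2y)_i| \leq |(Jb)_i|$ for all $i$.
By~\eqref{Eab} and~\eqref{Eframe},
\[
|a|^2 = \ip{Ja}{Ja + 2y} \leq \sum_{i=1}^d |(Ja)_i|\, |(Jb)_i| \leq
\frac{2\sqrt{2}}{3} |a|^2 < |a|^2.
\]
This contradiction shows that every $g \in G$ has the sign non-reversal
property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
M.F.~Atiyah and F.~Hirzebruch.
\newblock Vector bundles and homogeneous spaces.
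\newblock {\em Proc.\ Sympos.\ Pure Math.}, 3:7--38, 1961.

\bibitem{Bredon}
G.E.~Bredon.
\newblock {\em Introduction to compact transformation groups}.
\newblock Academic Press, New York--London, 1972.

\bibitem{Dress}
A.~Dress.
\newblock Newman's theorems on transformation groups.
\newblock {\em Topology}, 8:203--207, 1969.

\bibitem{GN}
D.~Gale and H.~Nikaido.
\newblock The Jacobian matrix and global univalence of mappings.
\newblock {\em Math.\ Ann.}, 159:81--93, 1965.

\bibitem{HJ}
D.~Hershkowitz and C.R.~Johnson.
\newblock Spectra of matrices with $P$-matrix powers.
\newblock {\em Linear Algebra Appl.}, 80:159--171, 1986.

\bibitem{Hoffman}
D.~Hoffman.
\newblock The diameter of orbits of compact groups of isometries; Newman's
theorem for noncompact manifolds.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 233:223--233, 1977.

\bibitem{HM}
D.~Hoffman and L.N.~Mann.
\newblock Continuous actions of compact Lie groups on Riemannian manifolds.
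\newblock {\em Proc.\ Amer.\ Math.\ Soc.}, 60:343--348, 1976.

\bibitem{Husemoller}
D.~Husemoller.
\newblock {\em Fibre bundles}, third edition.
\newblock Springer, New York, 1994.

\bibitem{Ku}
M.C.~Ku.
\newblock Newman's theorem for compact Riemannian manifolds.
\newblock {\em Proc.\ Amer.\ Math.\ Soc.}, 58:343--346, 1976.

\bibitem{Magnus}
W.~Magnus.
\newblock Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring.
\newblock {\em Math.\ Ann.}, 111:259--280, 1935.

\bibitem{MS75}
L.N.~Mann and J.L.~Sicks.
\newblock Newman's theorem in the Riemannian category.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 210:259--266, 1975.

\bibitem{MS01}
L.~Montejano and E.V.~Shchepin.
\newblock On periodic homeomorphisms of spheres.
\newblock {\em Algebr.\ Geom.\ Topol.}, 1:435--444, 2001.

\bibitem{Montgomery}
D.~Montgomery.
\newblock Pointwise periodic homeomorphisms.
\newblock {\em Amer.\ J.\ Math.}, 59:118--120, 1937.

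\bibitem{Newman}
M.H.A.~Newman.
\newblock A theorem on periodic transformations of spaces.
\newblock {\em Quart.\ J.\ Math.}, 2:1--8, 1931.

\bibitem{Pardon}
J.~Pardon.
\newblock The Hilbert--Smith conjecture for three-manifolds.
\newblock {\em J.\ Amer.\ Math.\ Soc.}, 26:879--899, 2013.

\bibitem{Smith}
P.A.~Smith.
\newblock Transformations of finite period. III. Newman's theorem.
\newblock {\em Ann.\ of Math.}, 42:446--458, 1941.

\end{thebibliography}

\end{document}
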